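\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\essup}{\operatorname*{ess\,sup}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sgn}{\operatorname{sgn}}

\keywords{Calder\'on-Mityagin couple, least decreasing majorant, level function}
\subjclass[2020]{Primary 46B70, Secondary 46E30}

\begin{document}

\title[A short proof of the Masty{\l}o-Sinnamon theorem]{A short proof of the
Masty{\l}o-Sinnamon theorem on Calder\'on-Mityagin couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masty{\l}o and Sinnamon proved that the relative Calder\'on-Mityagin property
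passes, in both directions, between couples of exact interpolation spaces for
$(L^1,L^\infty)$ and the couples built from them by means of the least
decreasing majorant or the level function. A short proof of the quantitative
form of this theorem is given, using only Calder\'on's theorem and the
Hahn-Banach-Kantorovich theorem. Neither $K$-divisibility nor any
representation of the spaces is needed. The factors $16$ and $4$ that were lost
in the two constructions are both reduced to $e$, and the extension to Borel
measures on $\mathbb R$ is recovered.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation spaces for $(L^1,L^\infty)$ were determined by Mityagin
\cite{M} and Calder\'on \cite{C}, and couples that admit the same kind of
description now bear their names. Recognizing such couples is delicate even
among rearrangement invariant spaces, see \cite{Ka}, so it is useful to know
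constructions that do not affect the answer.

The least decreasing majorant and the level function are two such
constructions. The couples they produce from $(L^1,L^\infty)$ were treated by
Le\'snik \cite{L} and by Masty{\l}o and Sinnamon \cite{MS1}, respectively. The
general theorem, which is our subject, is also due to Masty{\l}o and Sinnamon
\cite[Theorems 3.5 and 3.9, Corollary 3.10]{MS2}. Their proof represents each
space by the $K$-method, through the Brudny\u\i-Krugljak theorem and the value
of the $K$-divisibility constant of $(L^1,L^\infty)$. It also depends on
$K$-functional formulas from \cite{S,MS1} and on two operators constructed in
\cite{MS1}. A second proof of the equivalence was given by Kiwerski and
Tomaszewski \cite{KT}. They work with dyadic block representations of the
spaces, obtained from the $K$-method and K\"othe duality.

We keep the plan of \cite{MS2}, which is to move between a function and its
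majorant, or its level function, by linear operators. What shortens the proof is
that one of the two moves is visibly a contraction for every space. Composing
it with the opposite move gives an operator on $(L^1,L^\infty)$, so the opposite
move is bounded by the very definition of an interpolation space. This replaces
the Brudny\u\i-Krugljak theorem and the $K$-functional formulas. In addition,
the integral $\frac1x\int_x^{ex}|f|$ lets Calder\'on's theorem supply the
operator taking $f$ to its level function, so nothing need be known about the
structure of level functions. No result of \cite{MS2} is assumed, and the ideas
taken from it are identified where they occur.

Until Section \ref{measures}, functions are real valued and Lebesgue measurable
on $(0,\infty)$. Put $\Sigma=L^1+L^\infty$, let $f^*$ be the decreasing
rearrangement of $|f|$, and write $g\prec f$ when $\int_0^xg^*\le\int_0^xf^*$
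for all $x>0$.

The \emph{least decreasing majorant} of $f$ is
$\tilde f(x)=\essup_{y\ge x}|f(y)|$. It is sublinear in $f$, so
$\wt\Sigma=\{f:\tilde f\in\Sigma\}$ is a vector space.

Let $\Sigma^o$ consist of those $f$ for which $x\mapsto\int_0^x|f|$ has a finite
concave majorant. The least such majorant has the form $\int_0^xf^o$ with
$f^o\in\Sigma$ non-negative and decreasing, and $f^o$ is the \emph{level
function} of $f$. Since $\int_0^xh^*$ is concave and dominates $\int_0^x|h|$, we
have, for $h\in\Sigma$,
\begin{equation}\label{level}
\int_0^x|f|\le\int_0^x|h|\ \text{ for all }x>0
\quad\Longrightarrow\quad f\in\Sigma^o\ \text{ and }\ f^o\prec h.
\end{equation}
In particular, $\Sigma^o$ is a vector space and $(f+g)^o\prec f^o+g^o$. Both
constructions fix the non-negative, decreasing functions in $\Sigma$.

For Banach couples $\vec X=(X_0,X_1)$ and $\vec Y=(Y_0,Y_1)$, an operator
$T:\vec X\to\vec Y$ is a linear map from $X_0+X_1$ to $Y_0+Y_1$ whose
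\emph{norm}, $\max_j\|T\|_{X_j\to Y_j}$, is finite. As usual,
\[
K(t,f;\vec X)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}.
\]
The couples form a \emph{relative Calder\'on-Mityagin pair} if
$K(\cdot,g;\vec Y)\le K(\cdot,f;\vec X)$ implies that $g=Tf$ for some
$T:\vec X\to\vec Y$. The pair is \emph{$c$-uniform} if $T$ can always be chosen
with norm at most $c$. When $\vec X=\vec Y$ one speaks of a
\emph{Calder\'on-Mityagin couple}.

The class $\Int_1(L^1,L^\infty)$ of \emph{exact interpolation spaces} consists
of the intermediate Banach spaces $X$ on which every contraction of
$(L^1,L^\infty)$ acts as a contraction. Each such $X$ gives Banach function
spaces $\wt X\subseteq\wt\Sigma$ and $X^o\subseteq\Sigma^o$, defined by
\[
\|f\|_{\wt X}=\|\tilde f\|_X\quad\text{and}\quad\|f\|_{X^o}=\|f^o\|_X.
\]
Note that $\wt{L^\infty}=L^\infty$ and $(L^1)^o=L^1$ isometrically.

Two classical results will be used. The first is Calder\'on's theorem \cite{C},
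valid over any $\sigma$-finite measure: \emph{If $f\in\Sigma$ and $g\prec f$,
then $g=Vf$ for some contraction $V$ of $(L^1,L^\infty)$. Hence $g\in X$ and
$\|g\|_X\le\|f\|_X$ whenever $f\in X\in\Int_1(L^1,L^\infty)$.} The second is the
Hahn-Banach-Kantorovich theorem \cite[Theorem 1.25]{AB}: \emph{Let $p$ be a
sublinear map from a real vector space into a Dedekind complete vector lattice,
such as $\Sigma$. A linear map dominated by $p$ on a subspace has a linear
extension dominated by $p$ on the whole space.}

\section{Operators to and from Decreasing Functions}\label{operators}

Each construction requires two operators. We begin with the contractions. Part
(a) below, with its proof, comes from \cite[Theorem 2.3]{MS2}. An operator
taking $f^o$ to $f$ appears in \cite[Lemma 3.6]{MS1}; we obtain one from the
familiar monotone change of variable between two densities on the line.

\begin{lemma}\label{contractions}
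\leavevmode
\begin{enumerate}[leftmargin=1.85em, label=\rm{(\alph*)}]
\item For $f\in\wt\Sigma$ there is a linear map $W_f:\wt\Sigma\to\Sigma$, with
$W_ff=\tilde f$, that is a contraction from $\wt X$ to $X$ for every
$X\in\Int_1(L^1,L^\infty)$.
\item For $f\in\Sigma^o$ there is a linear map $U_f:\Sigma\to\Sigma^o$, with
$U_ff^o=f$, that is a contraction from $X$ to $X^o$ for every
$X\in\Int_1(L^1,L^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend $\alpha f\mapsto\alpha\tilde f$ from $\mathbb Rf$ to a linear
map satisfying $W_f\psi\le\tilde\psi$ on $\wt\Sigma$. Applying this to $\pm\psi$
gives $|W_f\psi|\le\tilde\psi$, so $\|W_f\psi\|_X\le\|\psi\|_{\wt X}$.

For (b), let $F(x)=\int_0^x|f|$ and $H(x)=\int_0^xf^o$. Then $F\le H$, and $H$
is strictly increasing on the interval $J=\{f^o>0\}$. Given a Borel function
$\psi\in\Sigma$, define $\phi$ by $\phi\circ H=\psi/f^o$ on $J$ and $\phi=0$ off
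$H(J)$, and set $U_f\psi=f\cdot(\phi\circ F)$. Two substitutions give
\[
\int_0^x|U_f\psi|=\int_0^{F(x)}|\phi|\le\int_0^{H(x)}|\phi|
=\int_0^xf^o\,|\phi\circ H|\le\int_0^x|\psi|.
\]
So $U_f$ respects equality almost everywhere and, by \eqref{level},
$(U_f\psi)^o\prec\psi$. Thus $\|U_f\psi\|_{X^o}\le\|\psi\|_X$. If $\psi=f^o$,
then $\phi=1$ on $(0,H(\infty))$, and therefore
$\int_0^x|f-U_ff^o|=\int_0^{F(x)}|1-\phi|=0$ for all $x$.
\end{proof}

The theorem of \cite{MS2} is stated in terms of bounds for operators that go in
the opposite directions.

\begin{definition}\label{mn}
A constant $m$ is \emph{admissible} if each $f\in\wt{L^1}+L^\infty$ equals
$M\tilde f$ for some $M:(L^1,L^\infty)\to(\wt{L^1},L^\infty)$ of norm at most
$m$. A constant $n$ is \emph{admissible} if each $f\in L^1+(L^\infty)^o$ is sent
to $f^o$ by some $N:(L^1,(L^\infty)^o)\to(L^1,L^\infty)$ of norm at most $n$.
\end{definition}

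The values found in \cite{MS2} are $m=4$ and $n=2$. In the next proof, $M$ is
built as it is there, except that a dyadic average is replaced by a continuous
one, $Q$. We get $N$ from the formal adjoint of $Q$.

\begin{lemma}\label{e}
The constants $m=e$ and $n=e$ are admissible. Also,
$\wt\Sigma=\wt{L^1}+L^\infty$ and $\Sigma^o=L^1+(L^\infty)^o$.
\end{lemma}

\begin{proof}
Let
\[
Q\psi(x)=\int_{x/e}^x\psi(y)\,\frac{dy}y\quad\text{and}\quad
P\psi(x)=\frac1x\int_x^{ex}\psi(y)\,dy.
\]
Being an average, $Q$ is a contraction on $L^\infty$. The function
$\int_{x/e}^\infty|\psi(y)|\,dy/y$ is a decreasing majorant of $|Q\psi|$ with
integral $e\|\psi\|_{L^1}$, so $Q:L^1\to\wt{L^1}$ has norm at most $e$. If
$f\in\wt\Sigma$ then $|f|\le\tilde f\le Q\tilde f$, and we take
$M\psi=(f/Q\tilde f)Q\psi$, with $0/0=0$.

Next, $|P\psi(x)|\le\frac1x\int_0^{ex}\psi^o\le e\|\psi\|_{(L^\infty)^o}$.
Since $\int_{y/e}^ydx/x=1$, Tonelli's theorem gives
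\[
\int_0^t|\psi|\le\int_0^tP|\psi|\le\|\psi\|_{L^1},\quad t>0.
\]
Thus $P:(L^1,(L^\infty)^o)\to(L^1,L^\infty)$ has norm at most $e$, and
\eqref{level} shows that $f^o\prec P|f|$ for $f\in L^1+(L^\infty)^o$.
Calder\'on's theorem gives a contraction $V$ with $VP|f|=f^o$, and we take
$N\psi=VP(\psi\sgn f)$.

In the last statement, the inclusions ``$\subseteq$'' follow from $f=M\tilde f$
and $f=U_ff^o$. The others hold because $\wt\Sigma$ and $\Sigma^o$ are vector
spaces.
\end{proof}

From here on the two constructions are handled together. Fix any admissible $m$
and $n$, and let
\[
(f^\natural,X^\natural,a,b)\quad\text{stand for either}\quad
(\tilde f,\wt X,1,m)\quad\text{or}\quad(f^o,X^o,n,1).
\]

\begin{proposition}\label{AB}
For $f\in\Sigma^\natural$ there are linear maps $A:\Sigma^\natural\to\Sigma$ and
$B:\Sigma\to\Sigma^\natural$ such that $Af=f^\natural$, $Bf^\natural=f$ and, for
every $X\in\Int_1(L^1,L^\infty)$,
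\[
\|A\|_{X^\natural\to X}\le a\quad\text{and}\quad\|B\|_{X\to X^\natural}\le b.
\]
\end{proposition}

\begin{proof}
Take $(A,B)$ to be $(W_f,M)$ or $(N,U_f)$, with $M$ and $N$ from Definition
\ref{mn}. Only $M$ and $N$ remain to be estimated. If $\psi\in X$, then
$W_{M\psi}M$ has norm at most $m$ on $(L^1,L^\infty)$, and hence on $X$. So
\[
\|M\psi\|_{\wt X}=\|W_{M\psi}M\psi\|_X\le m\|\psi\|_X.
\]
If $\psi\in X^o$, then $NU_\psi$ has norm at most $n$ on $(L^1,L^\infty)$, and
hence on $X$. So
\[
\|N\psi\|_X=\|NU_\psi\psi^o\|_X\le n\|\psi\|_{X^o}.\qedhere
\]
\end{proof}

\section{Transferring Calder\'on-Mityagin Couples and Pairs}\label{transfer}

The theorem of Masty{\l}o and Sinnamon now follows by composing operators, as in
\cite{MS2}. We arrange the argument so that it proves all four implications at
once. Write $\vec X^\natural=(X_0^\natural,X_1^\natural)$, and note that $ab$ is
$m$ for the least decreasing majorant and $n$ for the level function.

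\begin{theorem}\label{main}
Let $X_0,X_1,Y_0,Y_1\in\Int_1(L^1,L^\infty)$.
\begin{enumerate}[leftmargin=1.85em, label=\rm{(\alph*)}]
\item If $\vec X$ and $\vec Y$ form a $c$-uniform relative Calder\'on-Mityagin
pair, then $\vec X^\natural$ and $\vec Y^\natural$ form an $(ab)^2c$-uniform
one.
\item If $\vec X^\natural$ and $\vec Y^\natural$ form a $c$-uniform relative
Calder\'on-Mityagin pair, then $\vec X$ and $\vec Y$ form an $(ab)^2c$-uniform
one.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $u\in X_0+X_1$ and $v\in X_0^\natural+X_1^\natural$ \emph{partners} if
$Av=u$ and $Bu=v$ for some $A:\vec X^\natural\to\vec X$ and
$B:\vec X\to\vec X^\natural$ of norms at most $a$ and $b$. In that case,
\begin{equation}\label{K}
K(t,u;\vec X)\le aK(t,v;\vec X^\natural)\quad\text{and}\quad
K(t,v;\vec X^\natural)\le bK(t,u;\vec X).
\end{equation}
By Proposition \ref{AB}, every $v$ has the partner $v^\natural$. Every $u$ has
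the partner $u^*$: apply the proposition to $u^*=(u^*)^\natural$ and compose
with the contractions, from Calder\'on's theorem, that take $u$ to $u^*$ and
$u^*$ to $u$. The same applies to $\vec Y$.

To prove (a), suppose $K(\cdot,g;\vec Y^\natural)\le K(\cdot,f;\vec X^\natural)$.
Choose partners $f'$ and $g'$, with operators $A_f,B_f$ and $A_g,B_g$. By
\eqref{K}, $K(\cdot,g';\vec Y)\le abK(\cdot,f';\vec X)$, so $g'=Tf'$ for some
$T:\vec X\to\vec Y$ of norm at most $abc$. The composition
\[
\begin{array}{ccccccc}
\vec X^\natural&\xrightarrow{\ A_f\ }&\vec X&\xrightarrow{\ T\ }&\vec Y
&\xrightarrow{\ B_g\ }&\vec Y^\natural\\
f&\longmapsto&f'&\longmapsto&g'&\longmapsto&g
\end{array}
\]
has norm at most $(ab)^2c$. Since partners exist on both sides, we may
interchange $\vec X$ with $\vec X^\natural$, $\vec Y$ with $\vec Y^\natural$,
and $(A,a)$ with $(B,b)$ in this paragraph. That proves (b).
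\end{proof}

The argument works equally well with no bound on the norm of $T$. So the next
statement holds with or without uniformity.

\begin{corollary}\label{couples}
Let $X_0,X_1\in\Int_1(L^1,L^\infty)$. If one of $(X_0,X_1)$,
$(\wt{X_0},\wt{X_1})$ and $(X_0^o,X_1^o)$ is a Calder\'on-Mityagin couple, then
all three are.
\end{corollary}

Up to equivalence of norms, this covers all exact interpolation spaces $Z$ for
the couple $((L^1)^\natural,(L^\infty)^\natural)$. Indeed, let
$\|h\|_X=\sup_T\|Th\|_Z$, where $T$ runs over the contractions from
$(L^1,L^\infty)$ to that couple. This is the Aronszajn-Gagliardo coorbit, see
\cite[Section 2.3]{BK}, so $X\in\Int_1(L^1,L^\infty)$. From $f=Bf^\natural$ and
$Tf^\natural=TAf$ we get $\|f\|_Z\le b\|f^\natural\|_X\le ab\|f\|_Z$, that is,
$Z=X^\natural$.

The rest of this section is a supplement that removes the square from Theorem
\ref{main}. The identity below was found for $(L^1,L^\infty)$ in \cite{S,MS1},
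and holds up to the factor $ab$ by \cite[Lemmas 3.4 and 3.8]{MS2}. The splitting
of $H$ in its proof is the classical Riesz decomposition of concave functions,
obtained by the r\'eduite argument of potential theory; compare \cite{BS,MMR}.

\begin{proposition}\label{Kequal}
If $X_0,X_1\in\Int_1(L^1,L^\infty)$ and $f\in X_0^\natural+X_1^\natural$, then
\[
K(t,f;\vec X^\natural)=K(t,f^\natural;\vec X),\quad t>0.
\]
\end{proposition}

\begin{proof}
For the least decreasing majorant, $W_f$ gives ``$\ge$''. Suppose
$\tilde f=u_0+u_1$ with $u_j\in X_j$. Let $H$, $G_0$ and $G_1$ be the integrals
over $(0,x)$ of $\tilde f$, $u_0^*$ and $u_1^*$, so that $H\le G_0+G_1$. Let
$H_0$ be the least concave majorant of $(H-G_1)^+$ and put $H_1=H-H_0$. Then
$0\le H_0\le\min(H,G_0)$ and $0\le H_1\le G_1$.

We check that $H_1$ is concave. This is clear if $H_0=0$, and otherwise $H_0>0$
on $(0,\infty)$. Near a point where $H_1<G_1$ we then have $H_0>(H-G_1)^+$, so
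$H_0$ is affine and $H_1$ is concave there. At any other point, a supporting
line of $G_1$ supports $H_1$. Thus the continuous function $H_1$ has a local
upper supporting line at every point, and is concave.

Now $h_j=H_j'$ is non-negative and decreasing, $h_j\prec u_j$, and
$h_0+h_1=\tilde f$. The functions $f_j=fh_j/\tilde f$ add up to $f$ and satisfy
$\tilde f_j\le h_j$. Hence $\|f_j\|_{\wt{X_j}}\le\|u_j\|_{X_j}$, which gives
``$\le$''.

For the level function, $U_f$ gives ``$\le$''. If $f=f_0+f_1$ with
$f_j\in X_j^o$, then $f^o\prec f_0^o+f_1^o$. So $f^o=Vf_0^o+Vf_1^o$ for a
contraction $V$ of $(L^1,L^\infty)$, which gives ``$\ge$''.
\end{proof}

\begin{corollary}\label{better}
Both parts of Theorem {\rm\ref{main}} hold with $abc$ in place of $(ab)^2c$. In
particular, they hold with $ec$ for both constructions.
\end{corollary}

\begin{proof}
By Proposition \ref{Kequal} and the equality $K(t,u^*;\vec X)=K(t,u;\vec X)$,
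the partners exhibited in the proof of the theorem have the same
$K$-functional. So $T$ may be taken with norm at most $c$. Lemma \ref{e} allows
$ab=e$.
\end{proof}

\section{Other Measures on the Line}\label{measures}

Let $\lambda$ be a Borel measure on $\mathbb R$ with
$\Lambda(x)=\lambda(-\infty,x]$ finite for every $x$. It is observed in
\cite[Section 4]{MS2} that part (a) of Theorem \ref{main} extends to this
setting, while part (b) is not expected to. We recover the extension using the
retract of \cite[Section 4]{MS1}.

The increasing map $\varphi(t)=\inf\{x:\Lambda(x)\ge t\}$ carries Lebesgue
measure on $(0,\lambda(\mathbb R))$ to $\lambda$. Identify a
$\lambda$-measurable $f$ with $f\circ\varphi$, extended by zero. This preserves
rearrangements. The $\lambda$-measurable functions become the functions on
$(0,\infty)$ that vanish beyond $\lambda(\mathbb R)$ and are constant on each
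interval $(\Lambda(x-),\Lambda(x)]$. The least decreasing majorant and the level
function with respect to $\lambda$ become the ones already defined. For the
first this is because $\varphi$ preserves order and measure, and for the second
it is \cite[Theorem 5.3]{MS1}. The reader may also take it as their definition.

\begin{theorem}
Theorem {\rm\ref{main}(a)} holds for
$X_0,X_1,Y_0,Y_1\in\Int_1(L^1_\lambda,L^\infty_\lambda)$.
\end{theorem}

\begin{proof}
Let $C$ be the projection onto the $\lambda$-measurable functions that averages
over each of the above intervals and cuts off at $\lambda(\mathbb R)$. It is a
contraction of $(L^1,L^\infty)$, so $C\psi\prec\psi$. Also,
$(C\psi)^\natural\prec\psi^\natural$. For the least decreasing majorant this
holds because $C\tilde\psi$ is a decreasing majorant of $|C\psi|$. For the level
function, $\int_0^xC|\psi|$ is obtained from $\int_0^x|\psi|$ by replacing arcs
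with chords and holding it constant beyond $\lambda(\mathbb R)$. It therefore
stays below $\int_0^x\psi^o$, and \eqref{level} applies.

Let $f\in\Sigma^\natural$ be $\lambda$-measurable and take $A$ and $B$ from
Proposition \ref{AB}. Choosing $X=\Sigma$ with the norm $\int_0^t\psi^*$, for
each $t>0$, shows that $A\psi\prec a\psi^\natural$ and
$(B\psi)^\natural\prec b\psi$. Hence
\[
CAf=f^\natural,\quad CBf^\natural=f,\quad CA\psi\prec a\psi^\natural,\quad
(CB\psi)^\natural\prec b\psi.
\]
By Calder\'on's theorem for $\lambda$, the maps $CA$ and $CB$ satisfy the bounds
of Proposition \ref{AB} for every $X\in\Int_1(L^1_\lambda,L^\infty_\lambda)$. So
each $v\in X_0^\natural+X_1^\natural$ has the partner $v^\natural$, and likewise
for $\vec Y$. The proof of Theorem \ref{main}(a) used nothing more.
\end{proof}

\end{document}
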